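\documentclass[a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}

\begin{document}

\title[The multiplier theorem on the Grushin sphere]{An elementary proof of the sharp multiplier theorem on the Grushin sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Casarino, Ciatti and Martini on spectral multipliers and Bochner--Riesz means for the Grushin operator on the two-sphere. Uniform asymptotic expansions of Legendre functions are replaced by a monotonicity argument for their differential equation, which treats all degrees and all nonzero orders at once.
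\end{abstract}

\maketitle

\section{Introduction}

The operator $-\partial_u^2-u^2\partial_v^2$ on $\RR^2$, named after Grushin \cite{G}, loses ellipticity along a line, and small control balls centred on that line have three-dimensional volume growth. Nevertheless, its spectral multipliers need no more smoothness than those of the Laplacian on $\RR^2$. This was proved by Martini and Sikora \cite{MSi}, and has been extended to many other Grushin operators on Euclidean spaces \cite{MMu,DM1,DM2,DM3}.

This note concerns the compact counterpart of that operator. Let $\Sph$ be the unit sphere of $\RR^3$, with surface measure $\sigma$, and put
\[
\LL=-(Z_1^2+Z_2^2),\qquad Z_1=z_3\partial_{z_2}-z_2\partial_{z_3},\qquad Z_2=z_1\partial_{z_3}-z_3\partial_{z_1}.
\]
The two vector fields are linearly dependent on the equator $\{z_3=0\}$, but together with their commutator they span every tangent plane. The operator $\LL$ is nonnegative and self-adjoint on $L^2(\Sph)$, and it is diagonalised by the spherical harmonics $Y_{\ell,m}$.

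Write $L^2_s$ for the $L^2$ Sobolev space of order $s$ on $\RR$, and fix a nonzero $\eta\in C_c^\infty((0,\infty))$. We prove the following result, which is due to Casarino, Ciatti and Martini \cite[Theorem 1.1]{CCM1}.

\begin{theorem}\label{thm:main}
Let $s>1$.
\begin{enumerate}[label=(\roman*)]
\item If $F:\RR\to\CC$ is continuous and vanishes outside $[1/4,1]$, then
\[
\sup_{t>0}\|F(t\LL)\|_{L^1\to L^1}\le C_s\|F\|_{L^2_s}.
\]
\item If $F:\RR\to\CC$ is bounded, Borel, and continuous on $(0,\infty)$, then
\[
\|F(\LL)\|_{L^1\to L^{1,\infty}}\le C_s\sup_{t\ge0}\|\eta\,F(t\,\cdot)\|_{L^2_s}.
\]
When the supremum is finite, both $F(\LL)$ and $F(\sqrt{\LL})$ are of weak type $(1,1)$ and bounded on $L^p(\Sph)$ for $1<p<\infty$.
\item If $1\le p\le\infty$ and $\delta>|1/2-1/p|$, then $\sup_{t>0}\|(1-t\LL)_+^\delta\|_{L^p\to L^p}<\infty$.
\end{enumerate}
\end{theorem}

The threshold $1$ is half the dimension of $\Sph$. As observed in \cite{CCM1}, transplantation \cite{KST} at a point off the equator shows that it cannot be lowered.

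The proof in \cite{CCM1} uses the method of weighted Plancherel estimates, developed in \cite{He,MuS,CoSi,MSi}. Its main difficulty is to bound $Y_{\ell,m}$ pointwise, uniformly in both indices. For $|m|$ comparable to $\ell$, the bounds come from Olver's approximation by Hermite functions \cite{O}, and for smaller $|m|$ from Boyd and Dunster's approximation by Bessel functions \cite{BoD}. They are supplemented by inequalities from \cite{BDWZ,HSc}, and are then summed over spectral clusters, separately in each regime. The later proof in \cite{CCM2,CCM3}, which covers spheres of every dimension, rests on the same two approximations.

We keep the weighted Plancherel method and shorten each of its stages.

First, the pointwise bounds (Proposition \ref{prp:pointwise}) are read off from the equation $v''+Qv=0$ satisfied by $Y_{\ell,m}$ in the latitude variable. Monotone energies control $v$ where $Q>0$. The control extends to the region $Q<0$ because $|vv'|$ can only attain its maximum where $Q>0$. Near the turning point and far beyond it our bounds are weaker than those of \cite{CCM1}, but they are enough.

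Second, a spectral cluster is summed in the single index $\ell-|m|$, which locates the turning point in both regimes. This reduces the cluster estimate to one convergent integral.

Third, we apply finite propagation speed directly to the dyadic Fourier pieces of the multiplier. As a result we need no two-sided estimate of the control distance, no mollification adapted to the discrete spectrum, and no interpolation between weighted kernel norms.

Most of these tools have a history. The energies are those of Sonin and P\'olya \cite[\S7.31]{Sz}. Krasikov used them, together with an integration argument like our Step 1 below, to bound Jacobi polynomials \cite[Theorem 1]{Kr1}. His result contains a close variant of the first inequality of Proposition \ref{prp:pointwise} between the turning points. The function in our Step 2 is the analogue of one that he uses in \cite{Kr2}. He works in the variable $z_3$, where the sign conditions require lengthy computations; in the latitude variable they are immediate. The monotonicity of a decaying solution beyond its turning point is classical, and is also used in \cite{CCM3}. For Grushin operators on Euclidean spaces, Dall'Ara and Martini \cite{DM1,DM2,DM3} have already replaced special functions by direct arguments for differential equations. The form of the cluster estimate and the use of $\ell-|m|$ come from \cite[Section 4]{CCM1}, where this index serves in the Hermite regime. The Fourier decomposition of the multiplier is a standard device (see \cite{COSY}), and the deduction of (ii) from a kernel estimate follows \cite{DOSi} and \cite[Section 2]{DM2}.

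Section \ref{s:prelim} lists the general facts that we quote and proves two lemmas on the weight $|z_3|$. Sections \ref{s:pointwise}, \ref{s:plancherel} and \ref{s:theorem} carry out the three stages above. No result of \cite{CCM1,CCM2,CCM3} is used.

We write $X\lesssim Y$ if $X\le CY$, where $C$ depends at most on $\eta$ and on the fixed exponents, and $X\simeq Y$ if also $Y\lesssim X$. The integral kernel of an operator $S$ is denoted by $\KK_S$, and $\widehat G(\xi)=\int G(\tau)e^{-i\xi\tau}\,d\tau$.

\section{Preliminaries}\label{s:prelim}

\subsection{The control distance}

We use the latitude $\theta$ and the longitude $\varphi$, so that
\[
z=(\cos\theta\cos\varphi,\cos\theta\sin\varphi,\sin\theta),\qquad d\sigma=\cos\theta\,d\theta\,d\varphi=dz_3\,d\varphi .
\]
The control distance $\varrho(z,z')$ is the infimum of the times needed to join $z'$ to $z$ by an absolutely continuous curve $\gamma$ with
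\begin{equation}\label{eq:curve}
\dot\gamma=c_1Z_1+c_2Z_2=(-c_2\gamma_3,\ c_1\gamma_3,\ c_2\gamma_1-c_1\gamma_2),\qquad c_1^2+c_2^2\le1,
\end{equation}
where $c_1,c_2$ are measurable functions of time. It induces the usual topology. Let $B(z',r)$ denote the closed $\varrho$-ball of centre $z'$ and radius $r$.

We quote two facts, which hold for every sum of squares of skew-adjoint bracket-generating vector fields on a compact connected manifold. The first is finite propagation speed \cite{Me}: $\langle\cos(t\sqrt{\LL})f,g\rangle=0$ if $\varrho(\supp f,\supp g)>|t|$. By Fourier inversion, for even Schwartz functions $G$,
\begin{equation}\label{eq:fps}
\supp\widehat G\subseteq[-r,r]\quad\Longrightarrow\quad\supp\KK_{G(\sqrt{\LL})}(\cdot,z')\subseteq B(z',r).
\end{equation}

The second is needed only for part (ii) of the theorem. The space $(\Sph,\varrho,\sigma)$ is doubling \cite{NSW}, and for some $c>0$ and all $r>0$,
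\[
|\KK_{\exp(-r^2\LL)}(z,z')|\lesssim\sigma(B(z',r))^{-1}e^{-c\varrho(z,z')^2/r^2}.
\]
For $r\le1$ this is proved in \cite{JS}. The case $r>1$ follows because the diameter is finite and the heat semigroup contracts $L^\infty$. Hence the heat semigroup is an admissible approximate identity in the criterion of Duong and McIntosh \cite[Theorem 1]{DMc}, which gives, for operators $S$ with continuous kernel,
\begin{equation}\label{eq:DMc}
\|S\|_{L^1\to L^{1,\infty}}\lesssim\|S\|_{L^2\to L^2}+\sup_{r>0,\,z'\in\Sph}\int_{\varrho(z,z')\ge r}|\KK_{S(1-\exp(-r^2\LL))}(z,z')|\,d\sigma(z).
\end{equation}

The only explicit information on $\varrho$ that we need is an upper bound.

\begin{lemma}\label{lem:ball}
Let $0\le\beta<1$. For all $z'\in\Sph$ and $r>0$,
\[
\int_{B(z',r)}|z_3|^{-\beta}\,d\sigma(z)\lesssim\min\{1,r\}^2\,(|z_3'|+r)^{1-\beta}.
\]
\end{lemma}

\begin{proof}
As $|z_3|^{-\beta}$ is integrable on $\Sph$, we may assume that $r<1/8$. Put $h=|z_3'|+r$. By \eqref{eq:curve}, $|\dot\gamma|\le1$ and $|(\dot\gamma_1,\dot\gamma_2)|\le|\gamma_3|$. So every $z\in B(z',r)$ satisfies
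\[
|z-z'|\le r,\qquad|(z_1,z_2)-(z_1',z_2')|\le rh.
\]
If $h\ge1/2$, then $|z_3|\ge1/4$ on the ball, whose measure is $O(r^2)$. If $h<1/2$, then $|z_3|\le1/2$ on the ball, so $\varphi$ ranges in an arc of length $O(rh)$. Moreover $\int_{|z_3-z_3'|\le r}|z_3|^{-\beta}\,dz_3\lesssim rh^{-\beta}$, as one sees by distinguishing $|z_3'|\ge2r$ from $|z_3'|<2r$.
\end{proof}

\subsection{The eigenfunctions}

We recall the basic properties of spherical harmonics (see \cite[Chapter IV]{SW} and \cite[\S4.7]{Sz}). The space $L^2(\Sph)$ has an orthonormal basis
\begin{equation}\label{eq:Y}
Y_{\ell,m}=e^{im\varphi}(\cos\theta)^{|m|}\,p_{\ell,m}(\sin\theta),\qquad\ell,m\in\ZZ,\quad|m|\le\ell,
\end{equation}
where $p_{\ell,m}$ is a real polynomial, either even or odd, of degree $\ell-|m|$ and with positive leading coefficient. If $\Delta$ is the nonnegative Laplace--Beltrami operator, then $\Delta Y_{\ell,m}=\ell(\ell+1)Y_{\ell,m}$. The addition formula gives
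\begin{equation}\label{eq:addition}
|Y_{\ell,m}|^2\le\frac{\ell+1/2}{2\pi},
\end{equation}
and the three-term recurrence reads
\begin{equation}\label{eq:recurrence}
z_3Y_{\ell,m}=c_{\ell+1,m}Y_{\ell+1,m}+c_{\ell,m}Y_{\ell-1,m},\qquad c_{\ell,m}=\sqrt{\frac{\ell^2-m^2}{4\ell^2-1}},
\end{equation}
the last term being absent if $\ell=|m|$.

Since $\LL=\Delta+\partial_\varphi^2$, we have
\[
\LL Y_{\ell,m}=\lambda_{\ell,m}Y_{\ell,m},\qquad\lambda_{\ell,m}=\ell(\ell+1)-m^2\ge\ell .
\]
In particular, the kernel of $\LL$ consists of the constants, and all other eigenvalues are positive integers. If $G$ is bounded and rapidly decreasing, then
\begin{equation}\label{eq:kernel}
\KK_{G(\sqrt{\LL})}(z,z')=\sum_{\ell,m}G\bigl(\sqrt{\lambda_{\ell,m}}\bigr)\,Y_{\ell,m}(z)\,\overline{Y_{\ell,m}(z')},
\end{equation}
with uniform convergence. We set
\[
A_{\ell,m}=\sqrt{\lambda_{\ell,m}+1/2},\qquad a_{\ell,m}=\frac{A_{\ell,m}}{\ell+1/2}\le\sqrt2 .
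\]

\begin{lemma}\label{lem:weight}
For $0<\beta\le2$ and $f\in L^2(\Sph)$,
\[
\int_\Sph|z_3|^\beta|f|^2\,d\sigma\le2^\beta\sum_{\ell,m}a_{\ell,m}^\beta\,|\langle f,Y_{\ell,m}\rangle|^2 .
\]
\end{lemma}

\begin{proof}
Both $(\ell+1)^2-m^2\le2\lambda_{\ell,m}+1$ and $\ell^2-m^2\le\lambda_{\ell,m}$ hold, so the two coefficients in \eqref{eq:recurrence} are at most $a_{\ell,m}$. The triangle inequality now gives the case $\beta=2$. This is an inequality $S\le T$ between bounded nonnegative operators. By the L\"owner--Heinz theorem \cite{P} it implies $S^{\beta/2}\le T^{\beta/2}$, which is the claim.
\end{proof}

\section{Pointwise bounds from monotone energies}\label{s:pointwise}

In this section we fix $(\ell,m)$ with $m\ne0$, and write $A=A_{\ell,m}$, $a=a_{\ell,m}$ and $\mu=\sqrt{m^2-1/4}$. Since $A^2+\mu^2=(\ell+1/2)^2$, there is an angle $\theta_*\in(0,\pi/2)$, the \emph{turning point}, such that
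\begin{equation}\label{eq:turning}
\sin\theta_*=a,\qquad\cos\theta_*=\frac{\mu}{\ell+1/2}.
\end{equation}
By \eqref{eq:Y}, $|Y_{\ell,m}|$ depends only on $|\theta|$. We therefore take $\theta\in[0,\pi/2)$, and put $x=\sin\theta$ and $y=\cos\theta$.

\begin{proposition}\label{prp:pointwise}
With this notation,
\[
\pi\,|Y_{\ell,m}|^2\le\min\left\{\frac1{|a^2-x^2|^{1/2}},\ \frac{ay}{|a^2-x^2|},\ \frac{A}{a+y}\right\}.
\]
\end{proposition}

\begin{proof}
Let $v(\theta)=(\cos\theta)^{|m|+1/2}p_{\ell,m}(\sin\theta)$, so that $v^2=y|Y_{\ell,m}|^2$. The eigenvalue equation for $\Delta$ becomes
\begin{equation}\label{eq:ode}
v''+Qv=0,\qquad Q=A^2-\mu^2\tan^2\theta=A^2\,\frac{a^2-x^2}{a^2y^2}.
\end{equation}
The function $Q$ is concave and strictly decreasing, with $Q(0)=A^2$ and $Q(\theta_*)=0$. By parity, $v(0)v'(0)=0$. Since $|m|\ge1$, the functions $v$, $v'$ and $Qv^2$ tend to $0$ at $\pi/2$. Normalisation and integration by parts give
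\begin{equation}\label{eq:norm}
\int_0^{\pi/2}v^2=\frac1{4\pi},\qquad\int_0^{\pi/2}v'^2=\int_0^{\pi/2}Qv^2\le\frac{A^2}{4\pi}.
\end{equation}
Hence $y|Y_{\ell,m}|^2=v^2\le2\int_0^{\pi/2}|vv'|\le A/(2\pi)$. Also $a|Y_{\ell,m}|^2\le A/(2\pi)$ by \eqref{eq:addition}. Adding these inequalities proves the third bound. In view of \eqref{eq:ode}, the other two say that
\begin{equation}\label{eq:goal}
|Q|^{1/2}v^2\le\frac{A}{\pi a},\qquad|Q|\,v^2\le\frac{A^2}{\pi a}.
\end{equation}

\emph{Step 1: the energy.} Let $E=v'^2+Qv^2$. Then $E'=Q'v^2$ and $E$ tends to $0$ at $\pi/2$, so $E$ is positive and decreasing. On $[0,\theta_*)$ we have $(E/Q)'=-Q'v'^2/Q^2\ge0$. Together with the concavity of $Q$, this gives
\[
E(\theta)\ge E(0)\,Q(\theta)/Q(0)\ge E(0)\,(1-\theta/\theta_*)\qquad(0\le\theta<\theta_*).
\]
Thus $E(0)\theta_*/2\le\int_0^{\pi/2}E\le A^2/(2\pi)$ by \eqref{eq:norm}. As $\theta_*\ge a$, we obtain $E(0)\le A^2/(\pi a)$. So \eqref{eq:goal} will follow once we show that
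\begin{equation}\label{eq:goal2}
|Q|^{1/2}v^2\le E(0)/A,\qquad|Q|\,v^2\le E(0).
\end{equation}

\emph{Step 2: before the turning point.} On $[0,\theta_*)$, the second inequality in \eqref{eq:goal2} is clear from $Qv^2\le E\le E(0)$. For the first, let
\[
f=Q^{-1/4},\qquad w=v/f,\qquad W=f^2w',\qquad\kappa=1+f^3f''.
\]
Equation \eqref{eq:ode} says that $f^2W'=-\kappa w$. Now $f=A^{-1/2}(1-\tan^2\theta/\tan^2\theta_*)^{-1/4}$, and the Taylor coefficients of $\tan\theta$ and of $(1-t^2)^{-1/4}$ at the origin are nonnegative. So all derivatives of $f$ are nonnegative on $[0,\theta_*)$, whence $\kappa\ge1$ and $\kappa'\ge0$. It follows that
\[
(w^2+W^2/\kappa)'=-\kappa'W^2/\kappa^2\le0 .
\]
Since $f'(0)=0$, we conclude that
\[
Q^{1/2}v^2=w^2\le w(0)^2+W(0)^2=Av(0)^2+v'(0)^2/A=E(0)/A .
\]

\emph{Step 3: beyond the turning point.} On $[\theta_*,\pi/2)$, the positivity of $E$ means that $|Q|v^2<v'^2$. It therefore suffices to show that $|vv'|\le E(0)/A$ and $v'^2\le E(0)$ there.

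The function $|vv'|$ vanishes at $0$ and at $\pi/2$, so it attains its positive maximum over $[0,\pi/2]$ at an interior point. At that point $0=(vv')'=v'^2-Qv^2$ and $v'\ne0$. Consequently $Q>0$ there, and the maximum equals $Q^{1/2}v^2$, which is at most $E(0)/A$ by Step 2.

Finally, $v'$ has no zero in $[\theta_*,\pi/2)$, so $v$ tends monotonically to $0$ and $vv'<0$ on this interval. Hence $(v'^2)'=2|Q|vv'\le0$, and $v'^2\le v'(\theta_*)^2=E(\theta_*)\le E(0)$.
\end{proof}

\section{Spectral clusters and a weighted Plancherel estimate}\label{s:plancherel}

For integers $n\ge1$, let $I_n$ be the set of pairs $(\ell,m)$ with $(n-1)^2\le\lambda_{\ell,m}<n^2$.

\begin{proposition}\label{prp:cluster}
Let $1/2\le\beta<1$. For all $n\ge1$ and $z\in\Sph$,
\[
\sum_{(\ell,m)\in I_n}a_{\ell,m}^\beta\,|Y_{\ell,m}(z)|^2\lesssim n\,(|z_3|+1/n)^{\beta-1}.
\]
\end{proposition}

\begin{proof}
By symmetry and continuity we may assume that $0\le\theta<\pi/2$, and we use the notation of Section \ref{s:pointwise}. The only pair in $I_n$ with $m=0$ is $(n-1,0)$, and it contributes $O(n)$ by \eqref{eq:addition}. We group the other pairs according to the positive integer $k=\ell-|m|+1$.

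The index $k$ locates the turning point. Indeed, \eqref{eq:turning} and $|m|-1/2<\mu<|m|$ give
\[
A\tan(\theta_*/2)=\ell+1/2-\mu\in(k-1/2,\,k).
\]
Since $n-1<A<n$ and $\tan(\theta_*/2)<1$, it follows that
\begin{equation}\label{eq:location}
k-1/2<n\tan(\theta_*/2)<k+1 .
\end{equation}
In particular $k\le n$ and $a\simeq k/n$. Moreover $\lambda_{\ell,m}=k(k-1)+(2k-1)|m|$, so $I_n$ contains $O(n/k)=O(1/a)$ pairs with a given $k$. It thus suffices to prove that
\begin{equation}\label{eq:sumk}
\sum_kM_k\lesssim n\,(x+1/n)^{\beta-1},
\end{equation}
where $M_k$ is the maximum of $a^{\beta-1}|Y_{\ell,m}(z)|^2$ over these pairs, or $0$ if there are none.

Put $d=|\theta-\theta_*|$ and $k_0=n\tan(\theta/2)$. The derivative of $\tan(\theta/2)$ lies between $1/2$ and $1$, so \eqref{eq:location} yields
\begin{equation}\label{eq:d}
|k-k_0|-1\le nd\le2(|k-k_0|+1).
\end{equation}
Note also that $|a-x|\le d$.

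There are at most six values of $k$ with $|k-k_0|<3$. For these $d\le8/n\lesssim a$, whence $x+1/n\lesssim a$ and $1\le x+y\lesssim a+y$. The third bound in Proposition \ref{prp:pointwise} gives $|Y_{\ell,m}(z)|^2\lesssim n$, and so $M_k\lesssim n(x+1/n)^{\beta-1}$.

For the remaining $k$ we use the geometric mean of the first two bounds in Proposition \ref{prp:pointwise}. We have $|a^2-x^2|=\sin d\,\sin(\theta+\theta_*)$ and
\[
\sin(\theta+\theta_*)=y\sin\theta_*+x\cos\theta_*\ge\max\{\sin d,\,xy\},
\]
so $|a^2-x^2|\gtrsim d(d+xy)$. As $a\le x+d$ and $\beta\ge1/2$, we obtain
\[
a^{\beta-1}|Y_{\ell,m}(z)|^2\lesssim g(d),\qquad\text{where}\quad g(u)=\frac{(x+u)^{\beta-1/2}\,y^{1/2}}{u^{3/4}(u+xy)^{3/4}}.
\]
The function $g$ is decreasing, because $\beta-1/2<3/4$. Hence, by \eqref{eq:d},
\[
\sum_{|k-k_0|\ge3}M_k\lesssim\sum_{|k-k_0|\ge3}g\Bigl(\frac{|k-k_0|-1}{n}\Bigr)\le2n\int_{1/n}^\infty g(u)\,du .
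\]
If $x\le1/n$, then $g(u)\lesssim u^{\beta-2}$ for $u\ge1/n$, and the integral is $O(n^{1-\beta})$. If $x>1/n$, we substitute $u=xyt$ and use $x+u\le x(1+t)$ to get
\[
\int_0^\infty g(u)\,du\le x^{\beta-1}\int_0^\infty t^{-3/4}(1+t)^{\beta-5/4}\,dt\lesssim x^{\beta-1}.
\]
In both cases \eqref{eq:sumk} follows.
\end{proof}

\begin{proposition}\label{prp:plancherel}
Let $1/2\le\beta<1$ and $R\ge1$. Let $G$ be a Schwartz function, and put $H(\tau)=(\tau+i)G(\tau)$. Then, for all $z'\in\Sph$,
\[
\int_\Sph|z_3|^\beta\,|\KK_{G(\sqrt{\LL}/R)}(z,z')|^2\,d\sigma(z)\lesssim R\,(|z_3'|+1/R)^{\beta-1}\,\|H\|_2\,\bigl(R\|H\|_2+\|H'\|_2\bigr).
\]
\end{proposition}

\begin{proof}
Let $\tau_n$ be a maximum point of $|G|$ on $J_n=[(n-1)/R,\,n/R]$. By \eqref{eq:kernel}, Lemma \ref{lem:weight} and Proposition \ref{prp:cluster}, the integral is bounded by a multiple of
\[
\sum_{n\ge1}|G(\tau_n)|^2\,n\,(|z_3'|+1/n)^{\beta-1}\le R\,(|z_3'|+1/R)^{\beta-1}\sum_{n\ge1}(1+\tau_n)^2|G(\tau_n)|^2 ,
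\]
where we used $n\le(1+\tau_n)R$. To finish, sum over $n$ the inequality
\[
\tfrac12(1+\tau_n)^2|G(\tau_n)|^2\le|H(\tau_n)|^2\le R\int_{J_n}|H|^2+2\int_{J_n}|HH'|
\]
and apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of the multiplier theorem}\label{s:theorem}

All three parts of Theorem \ref{thm:main} follow from one kernel estimate.

\begin{proposition}\label{prp:L1}
For every $s>1$ there is $\epsilon>0$ with the following property. If $G\in L^2_s$ is even, continuous and supported in $[-1,1]$, then for all $R\ge1$, $r\ge0$ and $z'\in\Sph$,
\[
\int_{\varrho(z,z')\ge r}|\KK_{G(\sqrt{\LL}/R)}(z,z')|\,d\sigma(z)\lesssim(1+Rr)^{-\epsilon}\,\|G\|_{L^2_s}.
\]
\end{proposition}

\begin{proof}
Choose $\beta\in[1/2,1)$ so that $\epsilon=s-(3-\beta)/2$ is positive. Take an even smooth function $\chi_0$, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$, and let $\chi_j=\chi_0(2^{-j}\cdot)-\chi_0(2^{1-j}\cdot)$ for $j\ge1$. Define even Schwartz functions $G_j$ by $\widehat G_j=\chi_j\widehat G$, and put $H_j(\tau)=(\tau+i)G_j(\tau)$. Since $\widehat H_j=i(\chi_j\widehat G)'+i\chi_j\widehat G$ and $G$ is supported in $[-1,1]$,
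\[
\|H_j\|_2\lesssim2^{-js}\bigl(\|G\|_{L^2_s}+\|\tau G\|_{L^2_s}\bigr)\lesssim2^{-js}\|G\|_{L^2_s},\qquad\|H_j'\|_2\le2^j\|H_j\|_2 .
\]

By \eqref{eq:fps}, the function $K_j=\KK_{G_j(\sqrt{\LL}/R)}(\cdot,z')$ is supported in $B(z',r_j)$, where $r_j=2^j/R$. The Cauchy--Schwarz inequality, Lemma \ref{lem:ball} and Proposition \ref{prp:plancherel} give
\begin{align*}
\|K_j\|_1^2&\le\int_{B(z',r_j)}|z_3|^{-\beta}\,d\sigma\ \int_\Sph|z_3|^\beta|K_j|^2\,d\sigma\\
&\lesssim\left(\frac{|z_3'|+r_j}{|z_3'|+1/R}\right)^{1-\beta}\min\{1,r_j\}^2\,R^2(1+r_j)\,\|H_j\|_2^2 .
\end{align*}
The quotient is at most $2^j$, and $\min\{1,r_j\}^2(1+r_j)\le2r_j^2$. Therefore
\[
\|K_j\|_1\lesssim2^{j(3-\beta)/2}\|H_j\|_2\lesssim2^{-j\epsilon}\|G\|_{L^2_s}.
\]
Thus $\sum_jK_j$ converges in $L^1(\Sph)$. As $\sum_jG_j=G$ pointwise, its sum has the same spherical harmonic coefficients as $\KK_{G(\sqrt{\LL}/R)}(\cdot,z')$, and so equals it. Only the terms with $2^j\ge Rr$ contribute where $\varrho(z,z')\ge r$, and the claim follows.
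\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Pi$ be the orthogonal projection onto the constants. For $G$ as in Proposition \ref{prp:L1} we have
\begin{equation}\label{eq:L1}
\sup_{R>0}\|G(\sqrt{\LL}/R)\|_{L^1\to L^1}\lesssim\|G\|_{L^2_s}.
\end{equation}
Indeed, for $R\ge1$ this is the case $r=0$ of the proposition, while for $R<1$ the operator is $G(0)\Pi$.

(i) Apply \eqref{eq:L1} to $G(\tau)=F(\tau^2)$, with $R=t^{-1/2}$. Since $F$ is supported in $[1/4,1]$, we have $\|G\|_{L^2_s}\lesssim\|F\|_{L^2_s}$.

(ii) Let $M$ be the supremum in the statement, and assume that it is finite. A different choice of $\eta$ changes $M$ by a bounded factor. So we may suppose that $\supp\eta\subseteq[1/4,1]$ and $\sum_{j\in\ZZ}\eta(2^{-j}\lambda)=1$ for $\lambda>0$. Sobolev's embedding, together with the term $t=0$, shows that $|F|\lesssim M$ on $[0,\infty)$. With $F_j=\eta(2^{-j}\cdot)F$, we have
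\[
F(\LL)=F(0)\Pi+\sum_{j\ge0}F_j(\LL)
\]
strongly on $L^2(\Sph)$, and the partial sums have norm $O(M)$ on $L^2(\Sph)$.

For $r>0$ and $R_j=2^{j/2}$, we can write $F_j(\LL)(1-e^{-r^2\LL})=G_{j,r}(\sqrt{\LL}/R_j)$, where
\[
G_{j,r}(\tau)=\eta(\tau^2)\,F(2^j\tau^2)\,\bigl(1-e^{-(R_jr)^2\tau^2}\bigr).
\]
On $1/4\le|\tau|\le2$, the last factor and each of its derivatives are $O(\min\{1,(R_jr)^2\})$. Hence $\|G_{j,r}\|_{L^2_s}\lesssim M\min\{1,(R_jr)^2\}$, and Proposition \ref{prp:L1} gives
\[
\sum_{j\ge0}\int_{\varrho(z,z')\ge r}|\KK_{F_j(\LL)(1-\exp(-r^2\LL))}(z,z')|\,d\sigma(z)\lesssim M\sum_{j\ge0}\frac{\min\{1,(R_jr)^2\}}{(1+R_jr)^\epsilon}\lesssim M .
\]
By \eqref{eq:DMc}, the partial sums of $\sum_jF_j(\LL)$ have weak type $(1,1)$ norm $O(M)$. This bound passes to the limit on $L^2(\Sph)$, which is dense in $L^1(\Sph)$, and it proves the stated inequality. Marcinkiewicz interpolation and duality give the $L^p$ bounds. The same conclusions hold for $F(\sqrt{\LL})$, because replacing $F(\lambda)$ by $F(\sqrt\lambda)$ changes $M$ by a bounded factor.

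(iii) The case $p=2$ is clear, so by duality we may assume that $1\le p<2$. Put $\vartheta=2/p-1$ and $\nu=\delta/\vartheta$. Then $\nu>1/2$, and we can fix $s\in(1,2)$ with $s<\nu+1/2$.

For $\operatorname{Re}w=\nu$, split $G_w(\tau)=(1-\tau^2)_+^w$ smoothly into pieces on which $1-\tau^2\simeq2^{-j}$, $j\ge0$. The $j$th piece is supported in a set of measure $O(2^{-j})$, and its derivative of order $k\le2$ is $O((1+|w|)^22^{j(k-\nu)})$. Its norm in $L^2_s$ is therefore $O((1+|w|)^22^{j(s-\nu-1/2)})$. Summing over $j$ and applying \eqref{eq:L1}, we get
\[
\sup_{t>0}\|(1-t\LL)_+^w\|_{L^1\to L^1}\lesssim(1+|w|)^2\qquad(\operatorname{Re}w=\nu).
\]
For $\operatorname{Re}w\ge0$ these operators are contractions on $L^2(\Sph)$, and they depend analytically on $w$. Since $1/p=(1-\vartheta)/2+\vartheta$ and $\delta=\vartheta\nu$, Stein's interpolation theorem \cite[Theorem V.4.1]{SW} on the strip $0\le\operatorname{Re}w\le\nu$ completes the proof.
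\end{proof}

\begin{thebibliography}{CCM3}

\bibitem[BoD]{BoD}
W. G. C. Boyd and T. M. Dunster, Uniform asymptotic solutions of a class of second-order linear differential equations having a turning point and a regular singularity, with an application to Legendre functions, \emph{SIAM J. Math. Anal.} \textbf{17} (1986), 422--450.

\bibitem[BDWZ]{BDWZ}
N. Burq, S. Dyatlov, R. Ward, and M. Zworski, Weighted eigenfunction estimates with applications to compressed sensing, \emph{SIAM J. Math. Anal.} \textbf{44} (2012), 3481--3501.

\bibitem[CCM1]{CCM1}
V. Casarino, P. Ciatti, and A. Martini, From refined estimates for spherical harmonics to a sharp multiplier theorem on the Grushin sphere, \emph{Adv. Math.} \textbf{350} (2019), 816--859, \texttt{arXiv:1705.07068}.

\bibitem[CCM2]{CCM2}
V. Casarino, P. Ciatti, and A. Martini, Weighted spectral cluster bounds and a sharp multiplier theorem for ultraspherical Grushin operators, \emph{Int. Math. Res. Not.} (2022), no.~12, 9209--9274.

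\bibitem[CCM3]{CCM3}
V. Casarino, P. Ciatti, and A. Martini, Uniform pointwise estimates for ultraspherical polynomials, \emph{C. R. Math. Acad. Sci. Paris} \textbf{359} (2021), 1239--1250.

\bibitem[COSY]{COSY}
P. Chen, E. M. Ouhabaz, A. Sikora, and L. Yan, Restriction estimates, sharp spectral multipliers and endpoint estimates for Bochner--Riesz means, \emph{J. Anal. Math.} \textbf{129} (2016), 219--283.

\bibitem[CoSi]{CoSi}
M. G. Cowling and A. Sikora, A spectral multiplier theorem for a sublaplacian on $\mathrm{SU}(2)$, \emph{Math. Z.} \textbf{238} (2001), 1--36.

\bibitem[DM1]{DM1}
G. M. Dall'Ara and A. Martini, A robust approach to sharp multiplier theorems for Grushin operators, \emph{Trans. Amer. Math. Soc.} \textbf{373} (2020), 7533--7574.

\bibitem[DM2]{DM2}
G. M. Dall'Ara and A. Martini, An optimal multiplier theorem for Grushin operators in the plane, I, \emph{Rev. Mat. Iberoam.} \textbf{39} (2023), \texttt{arXiv:2107.12015}.

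\bibitem[DM3]{DM3}
G. M. Dall'Ara and A. Martini, An optimal multiplier theorem for Grushin operators in the plane, II, \emph{J. Fourier Anal. Appl.} \textbf{28} (2022), \texttt{arXiv:2110.05079}.

\bibitem[DMc]{DMc}
X. T. Duong and A. McIntosh, Singular integral operators with non-smooth kernels on irregular domains, \emph{Rev. Mat. Iberoam.} \textbf{15} (1999), 233--265.

\bibitem[DOSi]{DOSi}
X. T. Duong, E. M. Ouhabaz, and A. Sikora, Plancherel-type estimates and sharp spectral multipliers, \emph{J. Funct. Anal.} \textbf{196} (2002), 443--485.

\bibitem[G]{G}
V. V. Grushin, On a class of hypoelliptic operators, \emph{Math. USSR Sb.} \textbf{12} (1970), 458--476.

\bibitem[HSc]{HSc}
U. Haagerup and H. Schlichtkrull, Inequalities for Jacobi polynomials, \emph{Ramanujan J.} \textbf{33} (2014), 227--246.

\bibitem[He]{He}
W. Hebisch, Multiplier theorem on generalized Heisenberg groups, \emph{Colloq. Math.} \textbf{65} (1993), 231--239.

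\bibitem[JS]{JS}
D. Jerison and A. S\'anchez-Calle, Estimates for the heat kernel for a sum of squares of vector fields, \emph{Indiana Univ. Math. J.} \textbf{35} (1986), 835--854.

\bibitem[KST]{KST}
C. E. Kenig, R. J. Stanton, and P. A. Tomas, Divergence of eigenfunction expansions, \emph{J. Funct. Anal.} \textbf{46} (1982), 28--44.

\bibitem[Kr1]{Kr1}
I. Krasikov, An upper bound on Jacobi polynomials, \emph{J. Approx. Theory} \textbf{149} (2007), 116--130, \texttt{arXiv:math/0610111}.

\bibitem[Kr2]{Kr2}
I. Krasikov, On approximation of ultraspherical polynomials in the oscillatory region, \emph{J. Approx. Theory} \textbf{222} (2017), 143--156, \texttt{arXiv:1608.08073}.

\bibitem[MM\"u]{MMu}
A. Martini and D. M\"uller, A sharp multiplier theorem for Grushin operators in arbitrary dimensions, \emph{Rev. Mat. Iberoam.} \textbf{30} (2014), 1265--1280.

\bibitem[MSi]{MSi}
A. Martini and A. Sikora, Weighted Plancherel estimates and sharp spectral multipliers for the Grushin operators, \emph{Math. Res. Lett.} \textbf{19} (2012), 1075--1088.

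\bibitem[Me]{Me}
R. B. Melrose, Propagation for the wave group of a positive subelliptic second-order differential operator, \emph{Hyperbolic equations and related topics (Katata/Kyoto, 1984)}, Academic Press, Boston, 1986, 181--192.

\bibitem[M\"uS]{MuS}
D. M\"uller and E. M. Stein, On spectral multipliers for Heisenberg and related groups, \emph{J. Math. Pures Appl.} \textbf{73} (1994), 413--440.

\bibitem[NSW]{NSW}
A. Nagel, E. M. Stein, and S. Wainger, Balls and metrics defined by vector fields I: Basic properties, \emph{Acta Math.} \textbf{155} (1985), 103--147.

\bibitem[O]{O}
F. W. J. Olver, Legendre functions with both parameters large, \emph{Philos. Trans. Roy. Soc. London Ser. A} \textbf{278} (1975), 175--185.

\bibitem[P]{P}
G. K. Pedersen, Some operator monotone functions, \emph{Proc. Amer. Math. Soc.} \textbf{36} (1972), 309--310.

\bibitem[SW]{SW}
E. M. Stein and G. Weiss, \emph{Introduction to Fourier analysis on Euclidean spaces}, Princeton University Press, Princeton, NJ, 1971.

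\bibitem[Sz]{Sz}
G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc. Colloq. Publ., vol.~23, American Mathematical Society, Providence, RI, 1975.

\end{thebibliography}

\end{document}
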